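\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\SV}[1]{\lVert#1\rVert}
\newcommand*{\Link}{\operatorname{Link}}
\newcommand*{\type}{\operatorname{type}}
\newcommand*{\vol}{\operatorname{vol}}

\title{A short proof of Milizia's characterization of Davis' 3-manifolds
with positive simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milizia proved that the Davis' manifold of a triangulated $2$-sphere has
positive simplicial volume exactly when the sphere maps simplicially, with
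degree one, onto a certain triangulation $T_9$ with nine vertices.
We give a shorter proof, which needs neither edge collapses nor relative
hyperbolicity.
The main observation is that, in a flag $2$-sphere, any vertex lying in no
induced $4$-cycle yields an explicit map onto $T_9$.
\end{abstract}

\section{Introduction}
Gromov asked whether a closed aspherical manifold with nonzero Euler
characteristic must have positive simplicial volume \cite[p.~232]{Gro93}.
With this question in mind, Milizia \cite{Mil24} studied the simplicial volume
$\SV{M(T)}$ of the closed $n$-manifold $M(T)$ that Davis' construction assigns
to a triangulation $T$ of $S^{n-1}$.
He showed that it is monotone with respect to the following relation.

\begin{definition}[{\cite[Definition 1.2]{Mil24}}]
For triangulated spheres of the same dimension, $T' \preceq T$ means that some
simplicial map $T \to T'$ has nonzero degree.
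\end{definition}

For $n=4$ the resulting order is only partly understood; see \cite{LW26} for
recent progress.
For $n=3$, Milizia showed that positivity is governed by a single
triangulation $T_9$.
It is obtained from the boundary of a triangular prism by coning each of the
three quadrilateral faces from its centre.

\begin{theorem}[{\cite[Theorems 1.3 and 5.1]{Mil24}}]\label{thm:main}
For every triangulation $T$ of $S^2$, flag or not, these statements are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:pos} $\SV{M(T)}>0$;
\item\label{it:one} some simplicial map $T\to T_9$ has degree $1$;
\item\label{it:dom} $T_9\preceq T$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.
No result of \cite{Mil24} is used.
About simplicial volume we assume only the three classical facts stated in
Section~\ref{ssec:sv}.

\subsection{Finding a map onto \texorpdfstring{$T_9$}{T9}}
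The main difficulty is the implication \ref{it:pos} $\Rightarrow$
\ref{it:one}.
The proof in \cite{Mil24}, which is the only one we know of, first collapses
the edges whose endpoints have valence $4$.
It then analyses a smallest counterexample in three cases, according to its
\emph{squares} (induced $4$-cycles).
Each simplification has to preserve flagness and must not create adjacent
vertices of valence $4$.
In the last case, the obstructions to simplifying are followed until eight of
the nine vertices of $T_9$ have been located inside $T$.

We replace this analysis with one direct construction.

\begin{proposition}[Proposition~\ref{prop:key}]\label{prop:key_intro}
If a flag triangulation of $S^2$ has a vertex that lies in no square, then it
admits a simplicial map of degree $\pm1$ onto $T_9$.
\end{proposition}

There is no assumption on valences here, so there is none to preserve while
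simplifying.
We may cut $T$ along any empty triangle, or any square that is not a vertex
link, and keep a side that carries simplicial volume.
When no cut is left, a vertex as in the proposition exists.

We have not found Proposition~\ref{prop:key_intro} in the literature.
Its closest relative is \cite[Lemma 6.6]{Mil24}, where a suitable \emph{edge}
lying in no square is used to map a flag $3$-sphere onto the join of two
pentagons.
Cutting along empty triangles and squares is a known technique: it is used by
Davis and Okun \cite{DO01}, by Erokhovets \cite{Ero22}, and in parts of
Milizia's proof.
The spheres that cannot be cut further are dual to the \emph{almost Pogorelov}
polytopes, and Lemma~\ref{lem:vertex} is essentially known in that language
\cite{DO01,Ero19}.
The inductive generation of these polytopes, due to Barnette \cite{Bar74} and
refined by Erokhovets \cite{Ero19}, is the earlier work nearest to Milizia's
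case analysis.
We need no such structure theorem.

\subsection{Positivity of the simplicial volume}
In \cite{Mil24}, the inequality $\SV{M(T_9)}>0$ is deduced from a criterion
for relative hyperbolicity of Coxeter groups, the quasi-isometry invariance of
relative hyperbolicity, and a positivity theorem for aspherical manifolds with
relatively hyperbolic fundamental group.
Since $T_9$ is dual to the three-dimensional associahedron, the inequality
also follows from work of Gaifullin \cite{Gai16}.

We obtain it by writing down one right-angled hyperbolic polyhedron, a
triangular bipyramid.
The resulting decomposition of $M(T_9)$ is a special case of those in
\cite{DO01,Ero22}, and it can be checked by hand, without Andreev's theorem or
geometrization.
To pass from $T_9$ to the triangulations above it, we use the standard
coordinatewise product map of toric topology \cite[Section 4.2]{BP15} in place
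of Milizia's map between barycentric subdivisions.
The formula for the degree, and the count that proves it, are his.

\subsection*{Structure of the paper}
Sections~\ref{sec:pre} and~\ref{sec:davis} fix the notation and recall
standard facts.
Section~\ref{sec:maps} proves monotonicity.
Section~\ref{sec:3dim} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Simplicial volume}\label{ssec:sv}
For a compact connected orientable $3$-manifold $N$, let $\SV{N}$ be the
infimum of the $\ell^1$-norms of the real singular cycles, relative to
$\partial N$, that represent the fundamental class.
We use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:deg}
A map $F\colon M\to M'$ of closed oriented manifolds satisfies
$\SV{M}\ge\abs{\deg F}\cdot\SV{M'}$ \cite{Gro82}.
So $S^3$ and products of an orientable closed surface with $S^1$, which have
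self-maps of degree $2$, have zero simplicial volume.
\item\label{S:add}
(Gromov's additivity theorem; \cite{Gro82}, \cite[Theorem 7.6]{Fri17}.)
Suppose that disjoint spheres and tori cut a closed orientable $3$-manifold
$M$ into compact manifolds $N_1,\dots,N_k$, and that each component of each
$\partial N_j$ is $\pi_1$-injective in $N_j$.
Then $\SV{M}=\sum_j\SV{N_j}$.
\item\label{S:hyp}
(Gromov and Thurston; \cite[Chapter 6]{Thu80}, see also \cite{FM11}.)
If the interior of $N$ has a complete hyperbolic metric of finite volume, then
$\SV{N}=\vol(N)/v_3$, where $v_3$ is the volume of the regular ideal
tetrahedron.
\end{enumerate}

\subsection{Simplicial complexes}
Complexes are finite and contain the empty simplex, and $V(T)$ denotes the
vertex set of $T$.
A subcomplex is \emph{full} if it contains every simplex of $T$ whose vertices
it contains.
A full subcomplex that is a cycle of length $3$ is an \emph{empty triangle},
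and one that is a cycle of length $4$ is a \emph{square}.
A \emph{suspension} is the union of two cones over the same cycle.

A complex is \emph{flag} if pairwise adjacent vertices always span a simplex.
Vertex links in a flag complex are full.
A map of vertices with flag target is simplicial as soon as it sends adjacent
vertices to adjacent or equal ones.

A subcomplex of a triangulated $2$-sphere that is itself a $2$-sphere is the
whole complex.
In particular, a triangulation of $S^2$ without empty triangles is either flag
or the boundary of a tetrahedron.

\begin{definition}\label{def:T9}
The triangulation $T_9$ has vertices $a_i,b_i,c_i$ for $i=1,2,3$.
It consists of the triangles $a_1a_2a_3$ and $b_1b_2b_3$ and, for
$\{i,j,k\}=\{1,2,3\}$, the cone with apex $c_k$ over the cycle
$a_i\,a_j\,b_j\,b_i$.
\end{definition}

The complex $T_9$ is flag: the neighbours of each $c_k$ span a square, and the
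only $3$-cycles avoiding $c_1,c_2,c_3$ are $a_1a_2a_3$ and $b_1b_2b_3$.
Exchanging each $a_i$ with $b_i$ reverses its orientation, so a simplicial map
onto $T_9$ of degree $-1$ can be turned into one of degree $1$.

\section{Davis' construction}\label{sec:davis}
We recall the construction from \cite[Section 1.2]{Dav08}.
For a complex $T$ and a point $x\in[-1,1]^{V(T)}$, let
$\type(x)=\{v: \abs{x_v}<1\}$, and set
\[ M(T)=\{x\in[-1,1]^{V(T)} : \type(x)\in T\}. \]
This is a connected cubical complex.
It has a cube $Q(\sigma,\varepsilon)=[-1,1]^\sigma\times\{\varepsilon\}$ for
each $\sigma\in T$ and each $\varepsilon\in\{\pm1\}^{V(T)\setminus\sigma}$.
All its vertex links are isomorphic to $T$.
Hence $M(T)$ is a closed $3$-manifold if $T$ is a $2$-sphere.
If $D$ is a $2$-disc, then $M(D)$ is a compact $3$-manifold with boundary
$M(\partial D)\times\{\pm1\}^{V(D)\setminus V(\partial D)}$.

\paragraph{Examples.}
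The boundaries of a triangle and of a tetrahedron give the boundaries of
$[-1,1]^3$ and $[-1,1]^4$, that is, $S^2$ and $S^3$.
Two nonadjacent vertices give $S^1$, and joins give products.
So a cycle of length $4$ gives a torus, and the suspension of a cycle $Z$ gives
$M(Z)\times S^1$.

\paragraph{Orientation.}
Let $T$ be an oriented $2$-sphere.
If $\sigma=(r,s,t)$ is a positively ordered triangle, orient
$Q(\sigma,\varepsilon)$ by the form
\begin{equation}\label{eq:or}
\Big(\prod_{v\notin\sigma}\varepsilon_v\Big)\,dx_r\wedge dx_s\wedge dx_t .
\end{equation}
On both faces $x_r=\pm1$ this induces the orientation
$\big(\prod_{v\ne s,t}x_v\big)\,dx_s\wedge dx_t$.
The other triangle containing $s$ and $t$ is positively ordered as $(r',t,s)$,
so its cubes induce the opposite orientation on these faces.
Thus \eqref{eq:or} orients $M(T)$.

\paragraph{The dual polytope.}
Suppose that $T$ is dual to a simple polytope $P$, with facets $F_v$ indexed
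by $V(T)$.
For $\sigma\in T$, send the barycentre of the face
$P\cap\bigcap_{v\in\sigma}F_v$ to the point with coordinates $0$ on $\sigma$
and $1$ elsewhere.
Extending linearly identifies $P$ with $M(T)\cap[0,1]^{V(T)}$, and $F_v$ with
the part where $x_v=0$ (see \cite{BP15} or \cite[Section 1]{Ero22}).
So $M(T)$ consists of one copy of $P$ for each sign vector in
$\{\pm1\}^{V(T)}$, and two copies are glued along $F_v$ when their signs
differ only at $v$.

\section{Maps between Davis' manifolds}\label{sec:maps}
It is convenient to normalize the simplicial volume.
For a triangulated $2$-sphere or $2$-disc $T$, put
\[ \nu(T)=2^{-\abs{V(T)}}\,\SV{M(T)} . \]

\begin{proposition}[{cf.\ \cite[Section 4]{Mil24}}]\label{prop:mono}
If $T$ and $T'$ are triangulations of $S^2$ with $T'\preceq T$, then
$\nu(T')\le\nu(T)$.
\end{proposition}
\begin{proof}
Let $f\colon T\to T'$ be simplicial of nonzero degree; in particular, $f$ is
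surjective.
Put $m=\abs{V(T)}-\abs{V(T')}$ and define
\[ F(x)_u=\prod_{f(v)=u}x_v \qquad (u\in V(T')). \]
Since $\type(F(x))=f(\type(x))$, this is a map $F\colon M(T)\to M(T')$.
By \ref{S:deg}, it suffices to show that $\deg F=2^m\deg f$.

Fix a $3$-cube $Q'=Q(\tau,\delta)$ of $M(T')$.
Every preimage of an interior point of $Q'$ is interior to a $3$-cube
$Q(\sigma,\varepsilon)$ with $f(\sigma)=\tau$.
On such a cube, $F(x)_{f(v)}=\eta_vx_v$ for $v\in\sigma$, with constant signs
$\eta_v$, and the other coordinates of $F(x)$ are constant.
The cube is therefore mapped homeomorphically onto a $3$-cube, which is $Q'$
exactly when
\[ \prod_{f(v)=u}\varepsilon_v=\delta_u \qquad\text{for all } u\notin\tau. \]
These equations involve disjoint nonempty sets of signs, so for each $\sigma$
they have $2^m$ solutions $\varepsilon$.
Every solution satisfies $\prod\eta_v\cdot\prod\delta_u=\prod\varepsilon_v$.
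By \eqref{eq:or}, $F$ then preserves the orientation of
$Q(\sigma,\varepsilon)$ if and only if $f$ preserves that of $\sigma$.
Summing over $\sigma$ gives $\deg F=2^m\deg f$.
\end{proof}

\section{Davis' manifolds of dimension 3}\label{sec:3dim}
We prove Theorem~\ref{thm:main} in three steps:
\begin{enumerate}[label=(\arabic*)]
\item we show that $\nu(T_9)>0$;
\item we construct a map onto $T_9$ from a vertex lying in no square;
\item we show that such a vertex can be reached by cutting, whenever
$\nu(T)>0$.
\end{enumerate}

\subsection{A right-angled bipyramid}
In the ball model of $\mathbb H^3$, consider the tetrahedron spanned by the
origin and the three standard basis vectors $\xi_1,\xi_2,\xi_3$, which are
ideal points.
Its three faces through the origin are pairwise orthogonal.
A small horospherical section at $\xi_k$ is thus a Euclidean right triangle,
isosceles by symmetry.
So the dihedral angles along the face $\xi_1\xi_2\xi_3$ are $\pi/4$.
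Doubling the tetrahedron across this face gives a bipyramid $B$ of finite
volume, all of whose dihedral angles are right.

\begin{proposition}\label{prop:T9}
We have $\nu(T_9)=\vol(B)/v_3>0$.
\end{proposition}
\begin{proof}
Label by $a_i$ the face of $B$ that contains the origin and does not have
$\xi_i$ as a vertex, and by $b_i$ its mirror image.
Remove from $B$ small disjoint horoballs centred at the ideal vertices.
At $\xi_k$ this creates a face $c_k$, a Euclidean square whose sides lie, in
cyclic order, in $a_i,a_j,b_j,b_i$.
By Definition~\ref{def:T9}, the truncated bipyramid $P$ is combinatorially the
simple polytope dual to $T_9$.
So $M(T_9)$ is assembled from $2^9$ copies of $P$.

Perform only the gluings along the faces $a_i$ and $b_i$.
Four copies meet around each edge of $B$, and eight meet like octants at each
finite vertex, so the resulting pieces are hyperbolic manifolds.
Their boundary components are tiled by copies of the disjoint faces
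$c_1,c_2,c_3$.
They are closed, orientable and horospherical, hence flat tori.
Restoring the removed parts of $B$ attaches a complete cusp to each of them.
Therefore the pieces have $\pi_1$-injective boundary tori, and their interiors
carry complete hyperbolic metrics of total volume $2^9\vol(B)$.

The remaining gluings match the tori in pairs.
By \ref{S:add} and \ref{S:hyp}, $\SV{M(T_9)}=2^9\vol(B)/v_3$.
\end{proof}

\subsection{Vertices lying in no square}
We look at $T_9$ from the vertex $c_3$, as in Figure~\ref{fig:T9}.
Rename the vertices, with indices modulo $4$:
\[ o=c_3,\quad (p_1,p_2,p_3,p_4)=(a_1,b_1,b_2,a_2),\quad
   (q_1,q_2,q_3,q_4)=(c_2,b_3,c_1,a_3). \]
The link of $o$ is the cycle $p_1p_2p_3p_4$, and $q_i$ is adjacent to $p_i$
and $p_{i+1}$.
Any two of the $q_i$ are adjacent, except for $q_1$ and $q_3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,
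    inner sep=0pt,minimum size=5.5mm,font=\small}]
\useasboundingbox (-3,-2.6) rectangle (3,3);
\node (o) at (0,0) {$o$};
\node (p1) at (-.7,.7) {$p_1$};  \node (p2) at (.7,.7) {$p_2$};
\node (p3) at (.7,-.7) {$p_3$};  \node (p4) at (-.7,-.7) {$p_4$};
\node (q1) at (0,2.2) {$q_1$};   \node (q2) at (2.2,0) {$q_2$};
\node (q3) at (0,-2.2) {$q_3$};  \node (q4) at (-2.2,0) {$q_4$};
\foreach \i/\j in {1/2,2/3,3/4,4/1}
  {\draw (o)--(p\i) (p\i)--(p\j) (q\i)--(p\i) (q\i)--(p\j) (q\i)--(q\j);}
\draw (q2) .. controls (2.6,3.7) and (-2.6,3.7) .. (q4);
\end{tikzpicture}
\caption{$T_9$ drawn in the plane. The outer face is the triangle
$q_2q_3q_4$.}
\label{fig:T9}
\end{figure}

\begin{proposition}\label{prop:key}
Let $T$ be a flag triangulation of $S^2$ with a vertex $v$ that lies in no
square.
Then there is a simplicial map $T\to T_9$ of degree $\pm1$.
\end{proposition}
\begin{proof}
The link $L$ of $v$ is a full cycle with at least four edges.
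Call a vertex \emph{outer} if it is neither $v$ nor in $L$, and call the set
of its neighbours in $L$ its \emph{trace}.
If the trace of an outer vertex $w$ contained two nonadjacent vertices $x$ and
$y$, then $v,x,w,y$ would span a square.
So \emph{every trace is a simplex of $L$}, possibly empty.
Moreover, each edge $e$ of $L$ lies in exactly two triangles.
One has apex $v$, and the other has an outer apex because $L$ is full.
By flagness, this apex is the only outer vertex with trace $e$.

Choose distinct edges $e_1,e_2,e_3,e_4$ of $L$ in cyclic order, and let $w_i$
be the outer vertex with trace $e_i$.
The four vertices $w_i$ are distinct, as their traces are.
Join $v$ to $w_i$ by an arc that runs through the two triangles containing
$e_i$ and crosses $e_i$ at its midpoint.
If both $w_1w_3$ and $w_2w_4$ were edges, they would close up these arcs into
two simple loops that meet only at $v$ and cross there.
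This is impossible on a sphere.
After shifting the indices, we may assume that \emph{$w_1$ and $w_3$ are not
adjacent}.

Deleting the interiors of the $e_i$ splits $L$ into paths $P_1,\dots,P_4$,
possibly single vertices, numbered so that $e_i$ joins $P_i$ to $P_{i+1}$.
Define $f\colon V(T)\to V(T_9)$ by
\[ f(v)=o,\qquad f(P_i)=p_i,\qquad f(w_1)=q_1,\qquad f(w_3)=q_3, \]
and as follows on the other outer vertices.
The trace of such a vertex $w$ is a simplex of $L$ different from $e_1$ and
$e_3$, so its vertices all lie in $P_2\cup P_3$ or all lie in $P_4\cup P_1$.
Put $f(w)=q_2$ in the first case and $f(w)=q_4$ in the second; if the trace is
empty, choose either.

We check that adjacent vertices have adjacent or equal images.
For edges at $v$ and edges of $L$, this is clear.
An outer vertex sent to $q_i$ has its trace sent into $\{p_i,p_{i+1}\}$, which
settles the edges between $L$ and the outer vertices.
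An edge between outer vertices could only fail by being sent to
$\{q_1,q_3\}$, and it would then be $w_1w_3$, which is not an edge.
Since $T_9$ is flag, $f$ is simplicial.

The only triangle mapped onto $o\,p_1p_2$ is $\{v\}\cup e_1$, so
$\deg f=\pm1$.
\end{proof}

\subsection{Cutting along short cycles}

\begin{lemma}\label{lem:cut}
Let $T$ be a triangulation of $S^2$ with $\nu(T)>0$.
Let $C\subset T$ be an empty triangle, or a square that is not a vertex link.
Then $T$ has a simplicial map of degree $\pm1$ onto a triangulation $T'$ of
$S^2$ with fewer vertices and with $\nu(T')>0$.
\end{lemma}
\begin{proof}
The cycle $C$ splits $T$ into discs $D_1$ and $D_2$.
Define a third disc $K$ bounded by $C$, with a distinguished vertex $z$.
If $C$ has length $3$, then $K$ is a triangle and $z$ is any of its vertices.
If $C$ has length $4$, then $K$ is the cone over $C$ with a new apex $z$.
Consider the spheres $T_i=D_i\cup K$ for $i=1,2$.

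Since $C$ is full, every triangle of $D_i$ contains an interior vertex of
$D_i$.
So each $D_i$ has an interior vertex, and if it has only one, then $C$ is the
link of that vertex.
Hence both discs have more interior vertices than $K$, and both $T_i$ have
fewer vertices than $T$.

Map $T$ to $T_i$ by fixing $D_i$ and sending all other vertices to $z$.
A simplex of the other disc meets $V(C)$ in a simplex of $C$, by fullness, so
its image lies in $K$.
The map is therefore simplicial.
It has degree $\pm1$, because each triangle of $D_i$ is covered once.

For $D\in\{D_1,D_2,K\}$, the boundary components of $M(D)$ are copies of
$M(C)$.
If $C$ has length $3$, they are spheres.
If $C$ has length $4$, they are tori, and they are $\pi_1$-injective: as $C$
is full in $D$, forgetting the coordinates outside $V(C)$ defines a map
$M(D)\to M(C)$ that is a homeomorphism on each of them.
Now $M(T)$ is glued along these surfaces from $2^{\abs{V(T)}-\abs{V(D_i)}}$
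copies of $M(D_i)$, for $i=1,2$, and each $M(T_i)$ decomposes in the same way.
By \ref{S:add},
\[ \nu(T)=\nu(D_1)+\nu(D_2),\qquad \nu(T_i)=\nu(D_i)+\nu(K)\ge\nu(D_i). \]
So one of $T_1$ and $T_2$ can serve as $T'$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $T$ be a flag triangulation of $S^2$ in which every square is a vertex
link.
Then $T$ is a suspension or has a vertex that lies in no square.
\end{lemma}
\begin{proof}
Suppose that every vertex lies in a square.
Then there is a square, and it is the link of a vertex $v$.
In turn $v$ lies in a square, say $v,x,w,y$ in cyclic order.
Let $Z$ be the full subcomplex spanned by the common neighbours of $x$ and
$y$.
It has at least four vertices: $v$, $w$, and the two vertices of $\Link(v)$
other than $x$ and $y$.

If $z$ and $z'$ are distinct nonadjacent vertices of $Z$, then $x,z,y,z'$ span
a square.
This square is the link of a vertex, which belongs to $Z$ and is adjacent to
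both $z$ and $z'$.
So $Z$ is connected and has diameter at most $2$.

As a connected subcomplex of the cycle $\Link(x)$, the complex $Z$ is a path
or the whole cycle.
A path with at least four vertices has diameter at least $3$.
Hence $Z=\Link(x)$, and likewise $Z=\Link(y)$.
The stars of $x$ and $y$ thus form the suspension of $Z$, which must be all of
$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \ref{it:one} implies \ref{it:dom} by definition.
If \ref{it:dom} holds, then $\nu(T)\ge\nu(T_9)>0$ by
Propositions~\ref{prop:mono} and~\ref{prop:T9}, which gives \ref{it:pos}.

Assume \ref{it:pos}.
We find a simplicial map $T\to T_9$ of degree $\pm1$ by induction on the
number of vertices.
If $T$ has an empty triangle, or a square that is not a vertex link, we
compose the map $T\to T'$ of Lemma~\ref{lem:cut} with the map $T'\to T_9$
given by the inductive hypothesis.
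Suppose that it has neither.
By \ref{S:deg} and the examples of Section~\ref{sec:davis}, $T$ is not the
boundary of a tetrahedron and is not a suspension.
So $T$ is flag, Lemma~\ref{lem:vertex} provides a vertex lying in no square,
and Proposition~\ref{prop:key} provides the map.

Composing, if necessary, with the reflection $a_i\leftrightarrow b_i$ of $T_9$
makes the degree equal to $1$.
This proves \ref{it:one}.
\end{proof}

\begin{remark}
The proof also gives a sharp gap: $\SV{M(T)}$ is either zero or at least
$2^{\abs{V(T)}}\vol(B)/v_3$, with equality for $T_9$.
This is consistent with the theorem of Egorov and Vesnin \cite{EV25} that $B$,
whose volume is Catalan's constant, has the least volume among right-angled
polyhedra in $\mathbb H^3$.
\end{remark}

\end{document}
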